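\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\bx}{\mathbin{\square}}

\title{Saturated families and disjoint transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and Kleitman conjectured that a maximal family with no $s$ pairwise disjoint members contains at least a $1-2^{-(s-1)}$ fraction of all sets. We do not settle this conjecture, but obtain four partial results. First, we prove it for families with $s-2$ pairwise disjoint members of size at most two. Second, we reduce it to an equivalent statement about pairs of sets. For $s=3$ this is a correlation inequality for arbitrary increasing families. Third, the direct extension of that inequality to large $s$ fails by an exponential factor. Fourth, the number of disjoint occurrences of an increasing event need not be concentrated: it can jump by the largest amount that the BK inequality allows.
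\end{abstract}

\maketitle

\section{Introduction}

Every maximal intersecting family contains exactly half of the subsets of its ground set. It is natural to ask what remains of this when one forbids $s$ pairwise disjoint sets instead of two. Call a family of nonempty subsets of a finite set $V$, where $|V|\ge s-1$, \emph{$s$-saturated} if it has no $s$ pairwise disjoint members and is maximal with this property. The sets meeting a fixed $(s-1)$-element set form such a family. Erd\H{o}s and Kleitman \cite{EK} conjectured that no $s$-saturated family is smaller. Writing $\delta_k$ for the supremum of the proportion of sets omitted by a $(k+1)$-saturated family, the conjecture says that $\delta_k=2^{-k}$.

Buci\'c, Letzter, Sudakov and Tran \cite{BLST} proved $\delta_k\le 1/(k+1)$. They used Talagrand's variant \cite{T94} of the van den Berg--Kesten (BK) inequality \cite{BK}, and they asked for a bound that is exponentially small in $k$. Ge, Wang and Xu \cite{GWX} refined the estimate by means of the KKL theorem.

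Our results fall short of deciding the conjecture, and they do not improve the general bound on $\delta_k$. They establish a special case, give an exact reformulation, and rule out two natural approaches.

The special case is Theorem \ref{th:pairs}. It shows that each of a collection of disjoint members of size at most two contributes the conjectured factor $1/2$. The reformulation uses the following notions.

\begin{definition}
A \emph{$k$-split family} is a family $\D\subseteq 2^V$ together with a partition $A=A_1\sqcup\dots\sqcup A_k$ of each $A\in\D$. It is
\begin{itemize}
\item \emph{transversal} if $A_i\cap B\ne\emptyset$ for all $A,B\in\D$ and all $i$;
\item \emph{matched} if for all $A,B\in\D$ there is a permutation $\pi$ such that $A_i\cap B_{\pi(i)}\neq\emptyset$ for all $i$.
\end{itemize}
Let $t_k$ (respectively $m_k$) be the supremum of $|\D|/2^{|V|}$ over all transversal (respectively matched) $k$-split families.
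\end{definition}

Clearly $m_k\le t_k$. In Theorem \ref{th:matched} we show $\delta_k=m_k$. So the ban on $k+1$ disjoint sets can be replaced by a condition on two partitioned sets at a time. It follows that $\delta_2=t_2$, which suggests trying to prove $t_k\le 2^{-k}$ for every $k$. Theorem \ref{th:trans} shows that this is false.

Another approach to an exponential bound is to show that the number of disjoint members inside a random set is concentrated. When the minimal members have bounded size, this follows from Talagrand's convex distance inequality \cite{T95}. Theorem \ref{th:jump} shows that it fails in general.

Theorems \ref{th:matched} and \ref{th:jump} rest on the same device. We add many large blocks of new points and require a member to take more than a third of certain blocks. This forbids prescribed combinations of members from being disjoint. By concentration of measure, a random set meets all these requirements at once, at negligible cost.

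Section \ref{sec:sat} treats saturated families and Section \ref{sec:weak} gives the two counterexamples.

\medskip
\noindent\textbf{Notations.}
We write $[k]=\{1,\dots,k\}$, $A^c=V\setminus A$, and $\mu$ for the uniform probability measure on $2^V$. A family is \emph{increasing} if it is closed under supersets. For a family $\F$ of nonempty sets, $\nu_\F(A)$ is the largest number of pairwise disjoint members of $\F$ contained in $A$, and $\F^j=\{A:\nu_\F(A)\ge j\}$. For increasing families $\X,\Y$, let $\X\bx\Y$ be the family of unions $P\cup Q$ with $P\in\X$, $Q\in\Y$ and $P\cap Q=\emptyset$. We use two known inequalities for increasing families:
\begin{align}
\mu(\X\bx\Y)&\le\mu(\X)\mu(\Y),\label{eq:bk}\\
\mu(\X\bx\Y)&\le\mu\{A\in\X:A^c\in\Y\}.\label{eq:tal}
\end{align}
The first is from \cite{BK}. The second is from \cite{T94}, and is also proved in \cite{BLST}.

\section{Saturation vs matched families}\label{sec:sat}

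\begin{theorem}\label{th:matched}
For every $k\ge1$ we have $\delta_k=m_k$.
\end{theorem}

For $k=2$ the assumption on disjoint members can then be dropped entirely. Observe that
\begin{equation}\label{eq:tk}
t_k=\sup_\F\ \mu\{A:\nu_\F(A)\ge k\text{ and }\nu_\F(A^c)=0\},
\end{equation}
where $\F$ ranges over all increasing families of nonempty sets. Indeed, every set in the displayed event can be partitioned into $k$ members of $\F$, and it meets every member of $\F$. So the event is a transversal $k$-split family. Conversely, a transversal $k$-split family is contained in this event when $\F$ is the increasing family generated by its parts.

\begin{corollary}\label{co:three}
The Erd\H{o}s--Kleitman conjecture holds for $s=3$ if and only if every increasing family $\F$ of nonempty sets satisfies
\[
\mu\{A\in\F\bx\F:A^c\notin\F\}\le 1/4.
\]
\end{corollary}

\begin{proof}
Let $A,B$ belong to a transversal $2$-split family. Join $A_i$ to $B_j$ when they intersect. This bipartite graph has two vertices on each side and no isolated vertex, so it has a perfect matching. Hence $t_2=m_2=\delta_2$, and \eqref{eq:tk} applies.
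\end{proof}

We can prove the conjectured bound when there are enough small members.

\begin{theorem}\label{th:pairs}
Let $\F$ be $s$-saturated, and suppose it has $t\le s-2$ pairwise disjoint members of size at most two. Then
\[
\mu(\F)\ge 1-\frac{2^{-t}}{s-t}.
\]
In particular, the conjecture holds for $\F$ if $t=s-2$.
\end{theorem}

Thus a counterexample for $s=3$ can have no member of size at most two.

\subsection{Forbidding combinations at small cost}\label{sec:blocks}

Let $(S_p:p\in P)$ be a finite indexed collection of subsets of $V$, and let $\U$ be a family of nonempty subsets of $P$. Assume that each $p$ with $S_p=\emptyset$ lies in some $u\in\U$. For each $u\in\U$ take a block $W_u$ of $L$ new points, with the blocks pairwise disjoint, and let $W$ be their union.

Say that $p\in P$ is a \emph{witness} for $C\subseteq V\cup W$ if
\[
S_p\subseteq C\quad\text{and}\quad |C\cap W_u|>L/3\ \text{ for every }u\in\U\text{ containing }p.
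\]
The \emph{block family} $\F$ consists of the sets that have a witness. It is an increasing family of nonempty sets. Call $Z\subseteq W$ \emph{balanced} if $L/3<|Z\cap W_u|<2L/3$ for all $u\in\U$.

\begin{lemma}\label{le:blocks}
The block family has the following properties.
\begin{enumerate}
\item Three pairwise disjoint members cannot have witnesses lying in a common $u\in\U$.
\item If $A\subseteq V$ and $Z$ is balanced, then two disjoint members contained in $A\cup Z$ cannot have witnesses, equal or not, lying in a common $u\in\U$.
\item Let $Z$ be balanced and let $p_1,\dots,p_j$ be distinct. Suppose the sets $S_{p_i}$ are pairwise disjoint subsets of $A$, and no $u\in\U$ contains two of the $p_i$. Then $\nu_\F(A\cup Z)\ge j$.
\item The proportion of balanced subsets of $W$ tends to $1$ as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In item (1) the three members would contain more than $L$ points of $W_u$. In item (2) the two members would contain more than $2L/3$ points of $Z\cap W_u$.

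For item (3), the sets
\[
S_{p_i}\cup\bigcup_{u\ni p_i}(Z\cap W_u),\qquad i\le j,
\]
are pairwise disjoint members of $\F$.

For item (4), Hoeffding's inequality \cite{H} and a union bound show that a random $Z$ is unbalanced with probability at most $2|\U|e^{-L/18}$. Note that $\U$ does not depend on $L$.
\end{proof}

\subsection{Proof of Theorem \ref{th:matched}}

We first show $\delta_k\le m_k$. Let $\F$ be $(k+1)$-saturated. By maximality $\F$ is increasing. As in \cite{BLST}, consider $\D=\{A:A^c\notin\F\}$, which has measure $1-\mu(\F)$.

Every $A\in\D$ contains $k$ disjoint members of $\F$. For $A\ne V$ this holds because $A^c$ cannot be added to $\F$. If $\D$ has such a member, it holds for $V$ too. Otherwise $\F$ contains all singletons, and $|V|\ge k$. Since $\F$ is increasing, we can therefore partition each $A\in\D$ into members $A_1,\dots,A_k$ of $\F$.

Suppose that $A,B\in\D$ admit no suitable permutation. By Hall's theorem there are $I,J\subseteq[k]$ with $|J|<|I|$ such that $A_i\cap B_j=\emptyset$ whenever $i\in I$ and $j\notin J$. The sets $A_i$ $(i\in I)$ and $B_j$ $(j\notin J)$ are then at least $k+1$ pairwise disjoint members of $\F$, a contradiction. So $\D$ is matched.

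Now we show $m_k\le\delta_k$. Let $\D$ be a nonempty matched $k$-split family. Its parts are nonempty. Let $\F$ be the block family for
\[
P=\D\times[k],\qquad S_{(A,i)}=A_i,
\]
where $\U$ consists of the triples in $P$ whose three first coordinates are distinct.

We claim that $\F$ has no $k+1$ pairwise disjoint members. Otherwise choose a witness for each. The corresponding sets $S_p$ are nonempty and pairwise disjoint, so the witnesses are distinct. By Lemma \ref{le:blocks}(1) they have at most two different first coordinates. As there are $k+1$ witnesses, they have exactly two, say $A$ and $B$. Write the witnesses as $(A,i)$ for $i\in I$ and $(B,j)$ for $j\in J$, so that $|I|+|J|=k+1$. Let $\pi$ be a permutation for $A,B$ as in the definition of a matched family. Some $i\in I$ has $\pi(i)\in J$. Then $A_i\cap B_{\pi(i)}\neq\emptyset$, contradicting disjointness.

Extend $\F$ to a $(k+1)$-saturated family $\F^*$ on $V\cup W$. If $A\in\D$ and $Z$ is balanced, Lemma \ref{le:blocks}(3), applied to $(A,1),\dots,(A,k)$, gives $\nu_\F(A\cup Z)\ge k$. Hence the complement of $A\cup Z$ is not in $\F^*$. By Lemma \ref{le:blocks}(4),
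\[
\delta_k\ge 1-\mu(\F^*)\ge(1-o(1))\mu(\D)\qquad\text{as }L\to\infty.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{th:pairs}}

The main step removes one small member at the price of a factor $1/2$.

\begin{lemma}\label{le:contract}
Let $k\ge2$, and let $\F\subseteq2^V$ be an increasing family of nonempty sets with $\nu_\F(V)\le k$. Let $e\in\F$ with $|e|\le2$. Then there is an increasing family $\G$ of nonempty sets, on a ground set containing $V\setminus e$, such that:
\begin{itemize}
\item $\G$ has no $k$ pairwise disjoint members;
\item $\G$ contains every member of $\F$ disjoint from $e$;
\item $\mu(\F^k)\le\frac12\mu(\G^{k-1})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V'=V\setminus e$ and $\F_0=\F\cap2^{V'}$. Since $e\in\F$, the family $\F_0$ has no $k$ pairwise disjoint members. Put $\E=\F_0^{k-1}\subseteq2^{V'}$.

If $e=\{x\}$, then every $A\in\F^k$ contains $x$ and satisfies $A\setminus\{x\}\in\E$. So $\G=\F_0$ works.

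Suppose $e=\{x,y\}$. Define increasing families
\[
\X=\{P\subseteq V':P\cup\{x\}\in\F\},\qquad
\Y=\{Q\subseteq V':Q\cup\{y\}\in\F\}.
\]
For $U\subseteq e$ let $\D_U=\{B\subseteq V':B\cup U\in\F^k\}$. Among any $k$ disjoint members of $\F$, at least one meets $e$. Therefore
\[
\D_\emptyset=\emptyset,\qquad \D_{\{x\}}\subseteq\E\bx\X,\qquad \D_{\{y\}}\subseteq\E.
\]
If $B\in\D_{\{y\}}$, then $V'\setminus B\notin\X$, since otherwise $\F$ would have $k+1$ disjoint members. So \eqref{eq:tal}, applied on $V'$, gives
\begin{equation}\label{eq:slices}
|\D_{\{x\}}|\le|\{B\in\E:V'\setminus B\in\X\}|\le|\E|-|\D_{\{y\}}|.
\end{equation}

Take a new point $w$. Let $\G$ be the increasing family on $V'\cup\{w\}$ generated by $\F_0$ and by the sets $P\cup Q\cup\{w\}$, where $P\in\X$ and $Q\in\Y$ are disjoint.

Suppose $\G$ had $k$ pairwise disjoint generators. They cannot all lie in $\F_0$, so exactly one has the form $P\cup Q\cup\{w\}$. Replacing it by $P\cup\{x\}$ and $Q\cup\{y\}$ gives $k+1$ disjoint members of $\F$, which is impossible.

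It remains to count. Clearly $\E\subseteq\G^{k-1}$. Let $B\in\D_e$, and take $k$ disjoint members of $\F$ inside $B\cup e$. If only one of them meets $e$, then $B\in\E$. Otherwise two of them are $P\cup\{x\}$ and $Q\cup\{y\}$, and we may replace these two by $P\cup Q\cup\{w\}$. In both cases $B\cup\{w\}\in\G^{k-1}$. Together with \eqref{eq:slices} this yields
\[
|\G^{k-1}|\ge|\E|+|\D_e|\ge|\D_{\{x\}}|+|\D_{\{y\}}|+|\D_e|=|\F^k|.
\]
The ground set of $\G$ has one point fewer than $V$, so $\mu(\G^{k-1})\ge2\mu(\F^k)$.
\end{proof}

Now let $\F$ be as in Theorem \ref{th:pairs} and put $k=s-1$. We saw in the proof of Theorem \ref{th:matched} that $1-\mu(\F)\le\mu(\F^k)$. Apply Lemma \ref{le:contract} to the $t$ small members in turn. With $\ell=k-t$, we obtain an increasing family $\G$ with no $\ell+1$ disjoint members such that $\mu(\F^k)\le2^{-t}\mu(\G^\ell)$.

We finish with the argument of \cite{BLST}. For $0\le j\le\ell$ we have $\G^\ell\subseteq\G^j\bx\G^{\ell-j}$. By \eqref{eq:tal}, each of the $\ell+1$ events
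\[
\{A\in\G^j:A^c\in\G^{\ell-j}\}
\]
has measure at least $\mu(\G^\ell)$. They are pairwise disjoint, because $\nu_\G(A)+\nu_\G(A^c)\le\ell$ for all $A$. Hence $\mu(\G^\ell)\le1/(\ell+1)=1/(s-t)$. \qed

\section{The weakness of transversality and concentration}\label{sec:weak}

By Corollary \ref{co:three}, the case $s=3$ of the conjecture is the inequality $t_2\le2^{-2}$. Its direct generalization is false. Let $\zeta=(\sqrt{793}-5)/12=1.930\ldots$ be the positive root of $6\zeta^2+5\zeta=32$.

\begin{theorem}\label{th:trans}
For every $k\ge1$ we have $t_k\ge\frac{3}{10k}\zeta^{-k}$. In particular, $2^kt_k$ grows exponentially.
\end{theorem}

Transversality is Hall's condition for single parts. So a proof of the conjecture through Theorem \ref{th:matched} must use Hall's condition for larger sets of parts.

Next, a $(k+1)$-saturated family satisfies $\nu_\F(A)+\nu_\F(A^c)\le k$, and hence $\mu(\nu_\F\le k/2)\ge1/2$. A general inequality of the form
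\[
\mu(\nu_\F\le k/2)\,\mu(\nu_\F\ge k)\le e^{-ck}
\]
for increasing families would therefore give $\delta_k\le2e^{-ck}$. There is no such inequality, even with a right-hand side that tends to zero arbitrarily slowly.

\begin{theorem}\label{th:jump}
For every $k\ge1$ and $\varepsilon>0$ there is an increasing family $\F$ of nonempty sets such that
\[
\mu(\nu_\F\le k/2)\ge\tfrac12-\varepsilon
\quad\text{and}\quad
\mu(\nu_\F\ge k)\ge\tfrac12-\varepsilon.
\]
\end{theorem}

For $k=2j+1$ this is a jump from $j$ to $2j+1$, which is best possible. Indeed, if $\mu(\nu_\F\le j)\ge\frac12-\varepsilon$, then \eqref{eq:bk} gives $\mu(\nu_\F\ge2j+2)\le(\frac12+\varepsilon)^2$.

\subsection{Proof of Theorem \ref{th:trans}}

The cycle of length five has eleven vertex covers. Five have three vertices and contain an edge; give these \emph{value} $1$. The other six have at least four vertices and contain two disjoint edges; give these value $2$.

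Let $V$ be the vertex set of $N$ disjoint five-cycles. Let $\D_N$ consist of the vertex covers of this graph whose values on the $N$ cycles sum to $k$. Every $A\in\D_N$ contains $k$ disjoint edges, so it can be partitioned into $k$ parts that each contain an edge. Every $B\in\D_N$ meets every edge. Thus $\D_N$ is a transversal $k$-split family, and $\mu(\D_N)$ is the coefficient of $z^k$ in $((5z+6z^2)/32)^N$.

Put $a=5\zeta/32$ and $b=6\zeta^2/32$. Then $a+b=1$ and $a>3/10$. Let $(R_N)$ be the random walk starting at $0$ whose independent steps are $1$ and $2$ with probabilities $a$ and $b$. Then
\[
\mu(\D_N)=\zeta^{-k}\,\mathbb P(R_N=k).
\]
The walk misses $k$ only if it visits $k-1$ and then takes a step of length $2$. So it visits $k$ with probability at least $a$, necessarily within $k$ steps. Hence $\mathbb P(R_N=k)\ge a/k$ for some $N\le k$. \qed

\subsection{Many members with no triple point}

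The proof of Theorem \ref{th:jump} needs a family of measure about $1/2$ whose generators occur in large, nearly disjoint clusters.

\begin{lemma}\label{le:terms}
For every $r\ge1$ and $\varepsilon>0$ there are a finite set $V$ and a family $\T$ of nonempty subsets of $V$ such that each of the following events has measure at least $\frac12-\varepsilon$:
\begin{enumerate}
\item $A$ contains no member of $\T$;
\item $A$ contains $r$ distinct members of $\T$, no three of which have a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|V|=n$ be even. Call $A$ \emph{large} if $|A|\ge n/2+\eta\sqrt n$, and \emph{small} if $|A|\le n/2-\eta\sqrt n$. By the central limit theorem we can fix $\eta>0$ so that each of these two classes has measure at least $\frac12-\frac\varepsilon3$ for all sufficiently large $n$.

Let $m=\lfloor C\sqrt n\rfloor$, where the constant $C$ is chosen below. Put each $m$-element set into $\T$ independently with probability $\binom{n/2}{m}^{-1}$. The number of members contained in a fixed set $A$ is binomial with mean
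\[
\lambda(A)=\binom{|A|}{m}\Big/\binom{n/2}{m}.
\]
Comparing the factors of the two binomial coefficients gives
\[
\lambda(A)\ge(1+2\eta/\sqrt n)^m\ \text{ for large }A,\qquad
\lambda(A)\le(1-2\eta/\sqrt n)^m\ \text{ for small }A.
\]
These bounds tend to $e^{2C\eta}$ and $e^{-2C\eta}$. By Markov's and Chebyshev's inequalities, we can fix $C$ so that the following holds for all sufficiently large $n$. A given small set contains a member with probability at most $\varepsilon/3$, and a given large set contains fewer than $r$ members with probability at most $\varepsilon/3$.

Fix a large $A$, condition on its containing at least $r$ members, and select $r$ of them in random order. By symmetry, the selection is distributed as $r$ independent uniform $m$-subsets of $A$, conditioned on being distinct. Independent choices are distinct with probability $1-o(1)$. For such choices, the expected number of points lying in at least three of the sets is at most
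\[
r^3|A|\left(\frac m{|A|}\right)^3\le\frac{4r^3m^3}{n^2}=o(1).
\]
Both estimates are uniform in $A$.

So for large $n$, each small set fails (1), and each large set fails (2), with probability at most $2\varepsilon/3$. For some choice of $\T$ the failing sets therefore have total measure at most $2\varepsilon/3$. This $\T$ is as required.
\end{proof}

\subsection{Proof of Theorem \ref{th:jump}}

We may assume $\varepsilon<1/2$. Let $\mathcal M=\{I\subseteq[k]:|I|>k/2\}$. Take $V$ and $\T$ from Lemma \ref{le:terms} for $r=|\mathcal M|$ and $\varepsilon/2$. A \emph{cluster} is a tuple $\sigma=(T_I:I\in\mathcal M)$ of distinct members of $\T$, no three of which have a common point.

We cut each cluster into $k$ pieces. A point $v\in\bigcup_IT_I$ lies in $T_I$ for at most two sets $I$, and any two sets in $\mathcal M$ intersect. So there is an $i\in[k]$ belonging to every $I$ with $v\in T_I$. Put $v$ into the piece $\sigma_i$ for the least such $i$. The pieces $\sigma_1,\dots,\sigma_k$ are pairwise disjoint, possibly empty, and have union $\bigcup_IT_I$. By construction,
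\begin{equation}\label{eq:majority}
T_I\subseteq\bigcup_{i\in I}\sigma_i\qquad\text{for every }I\in\mathcal M.
\end{equation}

Let $\F$ be the block family in which $P$ is the set of pairs $(\sigma,i)$ and $S_{(\sigma,i)}=\sigma_i$. Here $\U$ consists of all singletons of $P$ and all pairs $\{(\sigma,i),(\tau,j)\}$ with $\sigma\ne\tau$.

Let $A\subseteq V$ and let $Z$ be balanced. By Lemma \ref{le:blocks}(2), disjoint members of $\F$ inside $A\cup Z$ have distinct witnesses, all from the same cluster. Combining this with Lemma \ref{le:blocks}(3), we get
\[
\nu_\F(A\cup Z)=\max_\sigma|\{i\in[k]:\sigma_i\subseteq A\}|.
\]
If $A$ satisfies Lemma \ref{le:terms}(1), this number is at most $k/2$ by \eqref{eq:majority}. If $A$ satisfies Lemma \ref{le:terms}(2), then $A$ contains a whole cluster, so the number is $k$. By Lemma \ref{le:blocks}(4), both conclusions hold with measure at least $\frac12-\varepsilon$ once the blocks are large enough. \qed

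\end{document}
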